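\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\tE}{\tau_{\mathrm{EATE}}}
\newcommand{\tA}{\tau_{\mathrm{ADSE}}}
\newcommand{\tHT}{\hat\tau_{\mathrm{HT}}}
\newcommand{\tHA}{\hat\tau_{\mathrm{HA}}}
\newcommand{\tp}{\tilde p}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A\arabic{applemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
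\newtheorem{assumption}{Assumption}

\title{\textbf{Optimal rates for average treatment effects under unknown interference}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how accurately the expected average treatment effect can be estimated in a randomized experiment, for every interference graph. Under Bernoulli and complete randomization, the minimax mean square error is of order $\kappa/n$, where $\kappa$ is the value of a convex packing problem on the graph. The Horvitz--Thompson and H\'ajek estimators attain this rate without knowledge of the graph. No other estimator improves on it under any design whose treatment probabilities are bounded away from zero and one. In particular, uniformly consistent estimation is possible exactly when no unit interferes with a non-vanishing fraction of the sample. This can hold even when every pair of units is affected by a common treatment. We also find the minimax rate under every stratified design, the order of the Horvitz--Thompson estimator's error under arbitrary designs, and the optimal margin of error at every confidence level of at least $75$ percent.
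\end{abstract}

\section{Introduction}

Experimenters often analyze their data as if the subjects did not affect one another, while suspecting that they do. \citet{SAH}, henceforth SAH, gave this practice a justification. They showed that the usual estimators converge to an interpretable quantity, the expected average treatment effect (EATE), provided that most pairs of units are not affected by a common treatment. Their rate under Bernoulli randomization is $(\davg/n)^{1/2}$, where $\davg$ is the average number of units with which a unit shares an influence. Other designs require further conditions.

Shared influences are hard to avoid. If the units sit on a square grid and interact along rows and columns, each unit affects a vanishing fraction of the sample, but every pair shares an influence and $\davg=n$. The existing conditions do not tell us whether the experiment is then uninformative, whether a better estimator is needed, or whether the usual estimators work after all. We answer this question for every interference structure.

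The paper has three main contributions. The first is the optimal rate. We define a quantity $\kappa\le\davg$, the \emph{interference load}, and prove that the minimax root mean square error under Bernoulli and complete randomization is of order $(\kappa/n)^{1/2}$. The upper bound holds for the usual estimators under the moment conditions of SAH. The lower bound holds for every design and every estimator, even when the graph is known and the outcomes are binary. On the grid, the rate is $n^{-1/4}$. Table~\ref{tab} compares the results.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Design & Rate in SAH & Minimax rate\\
\midrule
Bernoulli & $\sqrt{\davg/n}$ & $\sqrt{\kappa/n}$\\
Complete & $\sqrt{\davg/n}+C_1/\sqrt n$ & $\sqrt{\kappa/n}$\\
Paired & $\sqrt{\davg/n}+\sqrt{e_{\mathrm{avg}}/n}+R/n$ & $\sqrt{\kappa/n}+R/n$\\
\bottomrule
\end{tabular}
\caption{Rates for EATE. Here $C_1$ is the average number of units that a unit affects, $e_{\mathrm{avg}}$ is SAH's measure of the dependence induced by the pairing, and $R$ is the number of units affected by their partner.}\label{tab}
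\end{table}

The second contribution concerns other designs. We bound the variance by $\kappa/n$ times a coupling constant that depends on the design alone. The constant is at most two for all stratified and all strongly Rayleigh designs, so no condition is needed on how these designs align with the interference, except to control bias. For an arbitrary design, we characterize the worst-case error of the Horvitz--Thompson estimator up to constant factors.

The third contribution concerns inference. We give matching upper and lower bounds on the margin of error as a function of the confidence level. We also find the smallest factor by which the conventional variance estimator must be inflated under Bernoulli randomization.

\section{Related work}

The estimand and the estimators are those studied by SAH, who build on \citet{HH}. \citet{KAR} bound the variance for a wider class of expected effects, again through overlapping neighborhoods and residual dependence in the design. Root-$n$ rates on dense graphs are known under additional structure: \citet{LW} assume a random graph and smooth, anonymous interference, and \citet{PW} assume anonymous interference and a convergent sequence of populations. We place no restriction on the form of the interference. \citet{YLL} study the limiting distribution of the H\'ajek estimator of EATE under rerandomization.

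Design-based minimax theory under interference is recent. \citet{KHS} study contrasts between two fixed exposures, such as the effect of treating a unit when none of its neighbors is treated. These estimands differ from EATE and call for designs built from the graph. \citet{KA} consider general linear estimands and obtain lower bounds by perturbing disjoint sets of potential outcomes that may be jointly unobserved. Our lower bound rests on the same principle. Our perturbations overlap, with weights given by the dual of the packing problem, and this is what makes the bounds match on every graph.

The upper bounds use inequalities of Shearer type. For independent variables these are known \citep{Finner,GLSS,GP}, and the Bernoulli upper bounds follow readily from them. \citet{BCLM} prove such inequalities for random permutations, and \citet{Duppala} treat super- and submodular functions of negatively dependent variables. To cover general designs we use two coupling arguments from the study of Markov chains: the bound on eigenvalues by contraction of Lipschitz constants \citep{Chen}, and its analogue for entropy due to \citet{CS}. We prove the versions that we need.

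\section{Treatment effects under interference}

There are $n$ units. Unit $i$ has a potential outcome $y_i(z)=y_i(z_i;z_{-i})$ for each assignment $z\in\{0,1\}^n$. The design $P$ is the law of the realized assignment $Z$, and it is the only source of randomness. We observe $Z$ and $Y_i=y_i(Z)$ for all $i$. Let $p_i=P(Z_i=1)$ and $v=\min_i p_i(1-p_i)$.

\begin{definition}
The \emph{expected average treatment effect} and the \emph{average distributional shift effect} (ADSE) are
\begin{align*}
\tE&=\frac1n\sum_i \E\big[y_i(1;Z_{-i})-y_i(0;Z_{-i})\big],\\
\tA&=\frac1n\sum_i\big(\E[Y_i\mid Z_i=1]-\E[Y_i\mid Z_i=0]\big).
\end{align*}
\end{definition}

\begin{definition}
For $b\in\{0,1\}$, let
\[
\hat\mu_b=\frac1n\sum_i\frac{\one\{Z_i=b\}Y_i}{P(Z_i=b)},\qquad
\hat m_b=\frac1n\sum_i\frac{\one\{Z_i=b\}}{P(Z_i=b)}.
\]
The \emph{Horvitz--Thompson} (HT) estimator is $\tHT=\hat\mu_1-\hat\mu_0$. The \emph{H\'ajek} estimator is $\tHA=\hat\mu_1/\hat m_1-\hat\mu_0/\hat m_0$, where $0/0=0$.
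\end{definition}

We can write $\tHT=n^{-1}\sum_i f_i$ with $f_i=Y_i/(Z_i+p_i-1)$, and we have $\E\tHT=\tA$. The following regularity conditions, taken from SAH, are in force throughout. We write $\|\cdot\|_r$ for the norm of $L^r(P)$, and $r'$ for the exponent conjugate to $r$.

\begin{assumption}\label{a:reg}
There are constants $k\ge2$, $q\ge2$ and $s\ge1$ such that, for all $i$ and $b$,
\[
1/k\le p_i\le 1-1/k,\qquad \|Y_i\|_q\le k,\qquad \|y_i(b;Z_{-i})\|_s\le k.
\]
\end{assumption}

An \emph{interference graph} $G$ is a list of sets $N_1,\dots,N_n\subseteq\{1,\dots,n\}$ with $i\in N_i$, such that $y_i(z)$ depends on $z$ only through $z_{N_i}$. It need not be symmetric. We let $\Y(G)$ be the class of all potential outcomes with this property that take values in $[-1,1]$. They satisfy the moment conditions for all $q$ and $s$. The minimax risk is
\[
\Risk(G,P)=\inf_{\hat\tau}\ \sup_{y\in\Y(G)}\E(\hat\tau-\tE)^2.
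\]
The infimum is over all measurable functions of the data, and these may depend on $G$ and $P$. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on $k$. In asymptotic statements, the graph, design and outcomes vary with $n$, while $k$, $q$ and $s$ are fixed.

\section{Quantifying interference}

Let $c_\ell=|\{i:\ell\in N_i\}|$ be the number of units that unit $\ell$ may affect. Let $C_1$ and $C_\infty$ be the average and the maximum of these numbers. The measure used by SAH is
\[
\davg=\frac1n\,\big|\{(i,j):N_i\cap N_j\ne\emptyset\}\big|.
\]
It counts two units as dependent when they share a single influence. However, one treatment cannot carry all the dependence of many pairs if those units also respond to many other treatments. The next definition accounts for this by giving each treatment a fixed capacity, to be divided among the units it affects.

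\begin{definition}
A \emph{packing} is a vector $x\in[0,\infty)^n$ with $\sum_{i:\ell\in N_i}x_i\le1$ for every $\ell$. The \emph{interference load} is
\[
\kappa=\min\Big\{\frac1n\sum_i\frac1{x_i}:\ x\text{ is a packing}\Big\}.
\]
\end{definition}

The same convex program appears in the study of bandwidth sharing, where it defines the allocation of minimum potential delay \citep{MR}. For a vector $w$, write $w(S)=\sum_{\ell\in S}w_\ell$.

\begin{lemma}\label{l:load}
With the maximum taken over probability vectors $w$,
\begin{equation}\label{e:dual}
\sqrt{\kappa/n}=\max_w\ \frac1n\sum_i\sqrt{w(N_i)}.
\end{equation}
Moreover, $C_1/n\le\sqrt{\kappa/n}$ and
\[
\max\Big\{\frac{C_\infty^2}{n},\ \Big(\frac1n\sum_i\sqrt{|N_i|}\Big)^2\Big\}\ \le\ \kappa\ \le\ \frac1n\sum_i\max_{\ell\in N_i}c_\ell\ \le\ \min\{\davg,C_\infty\}.
\]
\end{lemma}

All proofs are in Supplement A. The lemma shows that $\kappa\ge1$, and that $\kappa=o(n)$ if and only if $C_\infty=o(n)$.

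If $|N_i|=c_i=d$ for all $i$, then $\kappa=d$, whereas $\davg$ can be of order $\min\{d^2,n\}$. On the grid, $\kappa=2\sqrt n-1$ and $\davg=n$. The load can also be much smaller than both $\davg$ and $C_\infty$. Suppose that $\sqrt n$ units are affected by everyone and the rest only by themselves. Then $\davg$ and $C_\infty$ are at least $\sqrt n$, but \eqref{e:dual} gives $\kappa\le4$.

\section{Large sample properties}

\subsection{Limits on every estimator}

Two things limit what an experiment can reveal. It shows only one of the two values of each treatment, and the design may exclude some assignments altogether. The load measures the first limitation. To measure the second, let
\[
\tp_i=P(Z_i=1\mid Z_{N_i\setminus\{i\}}),\qquad \eta=\frac1n\sum_iP\big(\tp_i\in\{0,1\}\big).
\]
Thus $\eta$ is the expected fraction of units whose treatment is determined by the other treatments that affect them.

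\begin{proposition}\label{p:lower}
For every graph and every design,
\[
\Risk(G,P)\ \ge\ \max\Big\{\frac{8v}{\pi}\cdot\frac\kappa n,\ \eta^2\Big\}.
\]
The first of the two bounds also holds when ADSE is the estimand.
\end{proposition}

SAH showed that their condition $\davg=o(n)$ is necessary in the sense that, when it fails, the two estimators are inconsistent on some graph with that order of $\davg$. Proposition~\ref{p:lower} applies to each individual graph and to all estimators.

\subsection{Common experimental designs}

A \emph{Bernoulli} design assigns treatments independently, with possibly unequal probabilities. A \emph{stratified} design partitions the units and treats a uniformly random subset of fixed size in each stratum, independently across strata. \emph{Complete randomization} has a single stratum. \emph{Paired randomization} has strata of size two, and we then let $R$ be the number of units $i$ whose partner belongs to $N_i$. In this design, $\eta=R/n$.

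\subsubsection{Bernoulli, complete and paired randomization}

\begin{proposition}\label{p:common}
For every graph,
\[
\|\tHT-\tE\|_2\le
\begin{cases}
k^2\sqrt{\kappa/n}&\text{under Bernoulli randomization,}\\
6k^2\sqrt{\kappa/n}&\text{under complete randomization,}\\
k^2\big(\sqrt{2\kappa/n}+R/n\big)&\text{under paired randomization.}
\end{cases}
\]
Under the last two designs, $\tHA=\tHT$. Under the first, $\tHA-\tHT=O_p(n^{-1/2})$, and $\|\tHA-\tHT\|_2\le2k/\sqrt n$ on $\Y(G)$.
\end{proposition}

Together, the two propositions give the main result. We call an estimator \emph{uniformly consistent} if its error tends to zero in probability, uniformly over $\Y(G)$.

\begin{corollary}\label{c:main}
Under Bernoulli and complete randomization, $\Risk(G,P)\asymp\kappa/n$ for every graph, and the HT and H\'ajek estimators attain this rate. The following are equivalent:
\begin{enumerate}
\item some estimator is uniformly consistent for EATE;
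\item the HT and H\'ajek estimators are uniformly consistent for EATE;
\item $C_\infty=o(n)$.
\end{enumerate}
Under paired randomization, the same holds with the rate $\kappa/n+R^2/n^2$ and the conditions $C_\infty=o(n)$ and $R=o(n)$. When treatments are assigned by independent fair coins,
\[
\frac2\pi\cdot\frac\kappa n\le\Risk(G,P)\le4\cdot\frac\kappa n.
\]
\end{corollary}

Under Bernoulli and complete randomization, knowing the graph therefore improves the worst-case error by at most a constant factor, and the root-$n$ rate is attainable exactly when $\kappa=O(1)$. Nor does it help to use the graph in choosing the design, since Proposition~\ref{p:lower} applies to the EATE of every design.

The gain over the earlier rates is largest under complete randomization. When the units interact within groups of size $d$, the bound of SAH is of order $d/\sqrt n$ and requires $d=o(\sqrt n)$. The correct rate is $\sqrt{d/n}$, and $d=o(n)$ suffices.

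\subsubsection{Stratified randomization}

With other strata, the HT estimator may have a bias that knowledge of the graph can remove. Consider
\[
\hat\tau_G=\frac1n\sum_i\Big(\frac{Z_iY_i}{\tp_i}-\frac{(1-Z_i)Y_i}{1-\tp_i}\Big),
\]
again with $0/0=0$. This is the only estimator in the paper that uses the graph.

\begin{proposition}\label{p:strat}
For every graph and every stratified design,
\[
\sup_{y\in\Y(G)}\E(\hat\tau_G-\tE)^2\le\frac4v\cdot\frac\kappa n+\eta^2.
\]
Consequently, $\Risk(G,P)\asymp\kappa/n+\eta^2$.
\end{proposition}

\subsection{Arbitrary experimental designs}

The designs above have a common feature: changing one treatment requires changing at most one other. The following definition quantifies this. It is known as coupling independence in the sampling literature \citep{CZ}. We write $|z-z'|$ for Hamming distance.

\begin{definition}\label{d:K}
Consider all sets $S$, units $j\notin S$ and vectors $a\in\{0,1\}^S$ for which both events $\{Z_S=a,Z_j=0\}$ and $\{Z_S=a,Z_j=1\}$ have positive probability. Let $K_1$ be the smallest number such that the two conditional laws of $Z$ always have a coupling $(X,X')$ with $\E|X-X'|\le K_1$. Define $K_\infty$ in the same way, with the requirement that $|X-X'|\le K_\infty$ almost surely.
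\end{definition}

These constants do not involve the graph, and $1\le K_1\le K_\infty$. Bernoulli designs have $K_\infty=1$. Stratified designs have $K_\infty\le2$: draw $X$ given $Z_S=a$ and $Z_j=1$, move $j$ to control, and treat a uniformly chosen control unit other than $j$ from the same stratum outside $S$.

More generally, a design is \emph{strongly Rayleigh} if $\E\prod_i\zeta_i^{Z_i}\ne0$ whenever all $\zeta_i$ have positive imaginary part. \citet{PP} show that such designs have the stochastic covering property. This implies that the two laws in Definition~\ref{d:K} can be coupled to differ at $j$ and at no more than one other unit, so $K_\infty\le2$. Examples include independent assignment conditioned on the number treated, determinantal designs, and pivotal sampling \citep{BBL,BJ}.

The bias is governed by
\[
\beta_r=\frac1n\sum_i\|\tp_i-p_i\|_r.
\]

\begin{proposition}\label{p:coupling}
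For every graph and every design,
\[
\|\tHT-\tA\|_2\le k^2\sqrt{K_1\kappa/n},\qquad |\tA-\tE|\le2k^2\beta_{s'}.
\]
If $K_1=o(n)$, then $\tHA-\tHT=O_p(\sqrt{K_1/n})$.
\end{proposition}

Hence the minimax risk for ADSE is of order $\kappa/n$ under every design with bounded $K_1$. The factor $K_1$ cannot be improved in general. If clusters of size $b$ are assigned by independent fair coins and all outcomes equal one, then $K_1=b$, $\kappa=1$ and $\Var(\tHT)=4b/n$.

When nothing is assumed about the design, the error can still be characterized, though less explicitly. Let
\[
\gamma_r=\max_{g:\{0,1\}^n\to[-1,1]}\ \frac1n\sum_i\big\|\E[g(Z)\mid Z_{N_i}]-\E g(Z)\big\|_r.
\]
This coefficient asks how well a single feature of the assignment can be predicted from the treatments that affect a typical unit.

\begin{proposition}\label{p:arb}
For every graph and every design,
\[
\E|\tHT-\tE|\le k^2\gamma_{q'}+2k^2\beta_{s'},
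\]
and
\[
\max\{\gamma_1/2,\ 4\beta_1\}\le\sup_{y\in\Y(G)}\E|\tHT-\tE|\le k\gamma_1+2k\beta_1.
\]
If $\gamma_1\to0$, then $\tHA-\tHT=O_p(\gamma_1)$.
\end{proposition}

The HT estimator is thus uniformly consistent if and only if $\gamma_1+\beta_1\to0$. The proposition contains the rate that SAH obtain for arbitrary designs. In terms of their external and internal mixing coefficients, we show in the supplement that
\begin{equation}\label{e:compare}
\gamma_{q'}^2\le(\davg+10\alpha_{\mathrm{ext}})/n,\qquad \beta_{s'}\le2\alpha_{\mathrm{int}}/n.
\end{equation}

\section{Confidence statements}

\subsection{Tail bounds}

The load determines the error at a fixed confidence level. To describe all levels at once, we truncate the terms in \eqref{e:dual}. For $t\ge0$, let
\[
\Psi(t)=\max\Big\{\frac1n\sum_i\min\big\{1,\sqrt{w(N_i)}\big\}:\ w\ge0,\ \sum_\ell w_\ell\le t\Big\}.
\]
The function $\Psi$ is nondecreasing and concave, and $\Psi(at)\le\sqrt a\,\Psi(t)$ for $a\ge1$. By \eqref{e:dual}, $\Psi(t)\le\sqrt{t\kappa/n}$, with equality for $t\le1$.

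\begin{proposition}\label{p:tail}
Fix a graph, a design and $0<\delta\le1/4$. For every $y\in\Y(G)$,
\[
P\Big(|\tHT-\tE|>2k\,\Psi\big(\tfrac12K_\infty\log(2/\delta)\big)+2k\beta_1\Big)\le\delta.
\]
Conversely, for every estimator $\hat\tau$ there is $y\in\Y(G)$ with
\[
P\Big(|\hat\tau-\tE|\ge\max\Big\{\frac{\Psi(\log(1/\delta))}{32k},\ \eta\Big\}\Big)>\delta.
\]
\end{proposition}

The proof of Proposition~\ref{p:common} shows that $\beta_1\le2\Psi(1)$ under Bernoulli and complete randomization, and that $\beta_1=R/(2n)$ under paired randomization. The smallest margin of error valid at level $1-\delta$ is therefore of order $\Psi(\log(1/\delta))$ under the first two designs, with $R/n$ added under the third.

For example, under a Bernoulli design and outcomes in $[-1,1]$, the interval
\[
\tHT\pm k\sqrt{2C_\infty\log(2/\delta)/n}
\]
has coverage at least $1-\delta$ in finite samples. It requires only an upper bound on the number of units that any one unit affects. SAH show that Chebyshev's inequality can be sharp relative to the actual variance. There is no conflict, because the present bound is relative to the worst-case variance.

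\subsection{Variance estimation}

The conventional variance estimator is $\hat V=n^{-2}\sum_if_i^2$. For Bernoulli designs, SAH propose multiplying it by the largest eigenvalue $\lambda_1$ of the matrix with entries $\one\{N_i\cap N_j\ne\emptyset\}$. That matrix has a principal block of ones of size $C_\infty$, so $\lambda_1\ge C_\infty$. On the grid, $\lambda_1=n$ and $C_\infty=2\sqrt n-1$.

\begin{proposition}\label{p:var}
For every graph and every design, $\Var(\tHT)\le K_1C_\infty\E\hat V$, and some $y\in\Y(G)$ has $\Var(\tHT)=C_\infty\E\hat V>0$. If $q\ge4$, then $n(\hat V-\E\hat V)=O_p(\sqrt{K_1\kappa/n})$.
\end{proposition}

Under a Bernoulli design, $C_\infty$ is thus the smallest inflation factor that is conservative in expectation, on every graph. Under stratified designs, $2C_\infty$ suffices.

\section{Other designs and external validity}

The bounds extend to any design that is close in relative entropy to a design with small $K_\infty$. Superscripts indicate the design that defines the estimand.

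\begin{proposition}\label{p:other}
Let $Q$ be a design whose relative entropy $D=D(Q\|P)$ is finite. Let $\tHT$, $k$, $K_\infty$ and $\beta_1$ be defined using $P$. For every $y\in\Y(G)$,
\begin{align*}
|\tE^Q-\tE^P|&\le4\Psi(K_\infty D/2),\\
\E_Q|\tHT-\tE^Q|&\le(2k+4)\,\Psi\big(K_\infty(D+1)/2\big)+2k\beta_1.
\end{align*}
\end{proposition}

Rerandomization is an example. Suppose that complete randomization is repeated until some balance criterion is met, and that a draw is accepted with probability $a$. Then $D=\log(1/a)$, and $\tHT$ is the difference in means. Whatever the criterion, its error is $O_p\big(\sqrt{\kappa(1+\log(1/a))/n}\big)$.

\section{Concluding remarks}

Under the usual designs, the obstacle to estimating EATE is a single unit whose treatment reaches a fixed share of the sample. In the absence of such a unit, and of widespread interference between paired units, the standard estimators are consistent however much the neighborhoods overlap. If such a unit is present and the magnitude of its influence is unrestricted, no estimator is uniformly consistent.

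The results are worst-case statements, and faster rates are possible when the interference is weak or smooth. We have not determined the exact minimax constants. We have also not found the minimax rate over all estimators for every conceivable design. When $K_1$ is unbounded, or when a design that is not stratified induces substantial bias, Proposition~\ref{p:arb} gives the order of the HT estimator's error, but other estimators may do better.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\begin{center}\Large\textbf{Supplement A: Proofs}\end{center}

\section{Overview}

The upper bounds use an optimal packing. Lemma~\ref{l:var} turns a packing into a variance bound, and Lemma~\ref{l:ent} does the same for relative entropy. The lower bounds use an optimal vector $w$ in the dual problem \eqref{e:dual}. We attach a Gaussian variable to each value of each treatment and let the outcomes depend on sums of these variables, weighted by $\sqrt{w_\ell}$. The experiment reveals nothing about half of the variables, but the estimand depends on all of them.

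Let $\Omega$ be the support of $P$. For $g:\Omega\to\mathbb R$, let $\Lip(g)$ be its Lipschitz constant in Hamming distance, and let $T_ig=\E[g(Z)\mid Z_{N_i}]$. Call a family $(u_i)$ \emph{local} if each $u_i$ is a function of $Z_{N_i}$, and write $\bar u=n^{-1}\sum_iu_i$. The summands $f_i$ of the HT estimator are local, and $|f_i|\le k|Y_i|$. For every packing $x$,
\begin{equation}\label{e:pack}
\sum_ix_i\,|z_{N_i}-z'_{N_i}|=\sum_{\ell:\,z_\ell\ne z'_\ell}\ \sum_{i:\,\ell\in N_i}x_i\le|z-z'|.
\end{equation}

\section{Miscellaneous lemmas}

\begin{applemma}\label{l:glue}
Let $a$ and $b$ be in the support of $Z_S$. The laws of $Z$ given $Z_S=a$ and given $Z_S=b$ have a coupling with expected distance at most $K_1|a-b|$, and a coupling with distance at most $K_\infty|a-b|$ almost surely.
\end{applemma}

\begin{proof}
We use induction on $|a-b|$; the case $a=b$ is trivial. Let $S'$ be the set on which $a$ and $b$ agree.

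Suppose that a third point $e$ in the support of $Z_S$ agrees with them on $S'$. Then $|a-e|+|e-b|=|a-b|$ and both terms are positive. Glue the couplings for $(a,e)$ and $(e,b)$ along their common marginal, and use the triangle inequality.

Otherwise, $Z_{S'}=a_{S'}$ implies $Z_S\in\{a,b\}$. Pick $j\in S\setminus S'$. The events $\{Z_S=a\}$ and $\{Z_S=b\}$ then coincide on $\Omega$ with $\{Z_{S'}=a_{S'},Z_j=a_j\}$ and $\{Z_{S'}=a_{S'},Z_j=b_j\}$. Definition~\ref{d:K} provides the couplings, because $|a-b|\ge1$.
\end{proof}

\begin{applemma}\label{l:var}
For every local family and every packing $x$ with positive entries,
\[
\Var\Big(\sum_iu_i\Big)\le K_1\sum_i\frac{\Var(u_i)}{x_i}.
\]
In particular, $\Var(\bar u)\le K_1(\kappa/n)\max_i\Var(u_i)$.
\end{applemma}

\begin{proof}
By Lemma~\ref{l:glue}, for $z,z'\in\Omega$,
\[
|T_ig(z)-T_ig(z')|\le K_1\Lip(g)\,|z_{N_i}-z'_{N_i}|.
\]
Let $T=\sum_ix_iT_i$. Then \eqref{e:pack} gives $\Lip(Tg)\le K_1\Lip(g)$.

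The operator $T$ is self-adjoint on $L^2(P)$ and preserves the subspace of functions with mean zero. An eigenfunction in this subspace is not constant, so its Lipschitz constant is positive, and its eigenvalue is therefore at most $K_1$. Since each $T_i$ is an orthogonal projection, every $g$ with mean zero satisfies
\[
\sum_ix_i\|T_ig\|_2^2=\E[g\,Tg]\le K_1\|g\|_2^2.
\]
Center the $u_i$ and take $g=\sum_iu_i$. By locality and the Cauchy--Schwarz inequality,
\[
\|g\|_2^2=\sum_i\E[u_i\,T_ig]\le\Big(\sum_i\frac{\|u_i\|_2^2}{x_i}\Big)^{1/2}\Big(\sum_ix_i\|T_ig\|_2^2\Big)^{1/2}.
\]
The last factor is at most $\sqrt{K_1}\|g\|_2$, which proves the first claim. The second follows by using an optimal packing.
\end{proof}

\begin{applemma}\label{l:ent}
Let $Q$ be a distribution on $\Omega$, and let $Q_i$ and $P_i$ be the laws of $Z_{N_i}$ under $Q$ and $P$. For every packing $x$,
\begin{equation}\label{e:shearer}
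\sum_ix_iD(Q_i\|P_i)\le K_\infty D(Q\|P).
\end{equation}
Consequently, every local family with $|u_i|\le B$ satisfies
\begin{equation}\label{e:transport}
|\E_Q\bar u-\E_P\bar u|\le2B\,\Psi\big(K_\infty D(Q\|P)/2\big).
\end{equation}
\end{applemma}

\begin{proof}
The argument for \eqref{e:shearer} is adapted from \citet{CS}. Fix $\lambda>K_\infty$ and let
\[
J(Q)=\sum_ix_iD(Q_i\|P_i)-\lambda D(Q\|P).
\]
Since $J$ is continuous, it is enough to show that $J(Q)\le0$ when $Q$ has a positive density $g$ with respect to $P$. Let $Q'$ have density $g'$ proportional to $\prod_i(T_ig)^{x_i/\lambda}$.

We first show that $J(Q)\le J(Q')$. For distributions $M$ on $\Omega$, let
\[
H(M)=\sum_ix_i\E_M\log T_ig-\lambda D(M\|P).
\]
The function $T_ig$ is the density of $Q_i$ with respect to $P_i$, so $\E_M\log T_ig=D(M_i\|P_i)-D(M_i\|Q_i)$. Hence $H\le J$, with equality at $Q$. Also, $H(M)+\lambda D(M\|Q')$ does not depend on $M$, so $Q'$ maximizes $H$. It follows that $J(Q)=H(Q)\le H(Q')\le J(Q')$.

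Next, the almost sure coupling in Lemma~\ref{l:glue} gives
\[
T_ig(z)\le T_ig(z')\exp\big(K_\infty\Lip(\log g)\,|z_{N_i}-z'_{N_i}|\big).
\]
By \eqref{e:pack}, $\Lip(\log g')\le(K_\infty/\lambda)\Lip(\log g)$. The iterates of the map $Q\mapsto Q'$ therefore converge to $P$, and $J$ does not decrease along them. Thus $J(Q)\le J(P)=0$. Letting $\lambda$ decrease to $K_\infty$ proves \eqref{e:shearer}.

Since \eqref{e:shearer} holds for all packings, linear programming duality provides $w\ge0$ with $\sum_\ell w_\ell\le K_\infty D(Q\|P)$ and $w(N_i)\ge D(Q_i\|P_i)$ for all $i$. By Pinsker's inequality,
\[
|\E_Qu_i-\E_Pu_i|\le2B\min\big\{1,\sqrt{w(N_i)/2}\big\}.
\]
Averaging over $i$ gives \eqref{e:transport}.
\end{proof}

\begin{applemma}\label{l:bias}
We have $|\tA-\tE|\le2k^2\beta_{s'}$ and
\[
4\beta_1\le\sup_{y\in\Y(G)}|\tA-\tE|\le2k\beta_1.
\]
\end{applemma}

\begin{proof}
The variables $y_i(b;Z_{-i})$ are functions of $Z_{N_i\setminus\{i\}}$. Conditioning on this vector gives
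\[
\tA-\tE=\frac1n\sum_i\E\Big[(\tp_i-p_i)\Big(\frac{y_i(1;Z_{-i})}{p_i}+\frac{y_i(0;Z_{-i})}{1-p_i}\Big)\Big].
\]
H\"older's inequality gives both upper bounds. For the lower bound, set both potential outcomes equal to $\sgn(\tp_i-p_i)$ and use $1/p_i+1/(1-p_i)\ge4$.
\end{proof}

\begin{applemma}\label{l:hajek}
On $\Y(G)$, $|\tHA-\tHT|\le|\hat m_1-1|+|\hat m_0-1|$. In general, if $\hat m_b-1=O_p(\epsilon_n)$ for both $b$ and $\epsilon_n\to0$, then $\tHA-\tHT=O_p(\epsilon_n)$.
\end{applemma}

\begin{proof}
We have $\hat\mu_b/\hat m_b-\hat\mu_b=(1-\hat m_b)\hat\mu_b/\hat m_b$, also when $\hat m_b=0$. On $\Y(G)$, the ratio $\hat\mu_b/\hat m_b$ lies in $[-1,1]$. In general it is $O_p(1)$, because $\E|\hat\mu_b|\le k^2$ and $\hat m_b\to1$ in probability.
\end{proof}

\section{Proof of Lemma~\ref{l:load}}

Let $\psi(w)=\sum_i\sqrt{w(N_i)}$. For a probability vector $w$ and a positive packing $x$, the Cauchy--Schwarz inequality gives
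\[
\psi(w)^2\le\Big(\sum_i\frac1{x_i}\Big)\sum_ix_iw(N_i)\le\sum_i\frac1{x_i}.
\]
Now let $w$ maximize $\psi$. Then $w(N_i)>0$ for every $i$. Otherwise, mixing in mass $\epsilon$ at $i$ would give a value of at least $\sqrt{1-\epsilon}\,\psi(w)+\sqrt\epsilon$, which exceeds $\psi(w)$ for small $\epsilon$. The derivative of $\psi$ toward the point mass at $\ell$ is not positive, so
\[
\sum_{i:\,\ell\in N_i}w(N_i)^{-1/2}\le\psi(w).
\]
Thus $x_i=w(N_i)^{-1/2}/\psi(w)$ is a packing, and $\sum_i1/x_i=\psi(w)^2$. This proves \eqref{e:dual}.

The two lower bounds on $\kappa$ follow by taking $w$ to be a point mass or uniform. The uniform choice also gives
\[
\frac{C_1}n=\frac1n\sum_i\frac{|N_i|}n\le\frac1n\sum_i\sqrt{\frac{|N_i|}n}\le\sqrt{\kappa/n}.
\]
For the upper bounds, note that $x_i=1/\max_{\ell\in N_i}c_\ell$ is a packing. If $\ell\in N_i$, then $c_\ell\le C_\infty$, and at least $c_\ell$ of the sets $N_j$ meet $N_i$. \qed

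\section{Proof of Proposition~\ref{p:lower}}\label{s:prior}

We begin with a construction that is also used for Proposition~\ref{p:tail}. Fix $w\ge0$ and a function $\phi:\mathbb R\to[-1,1]$. Let $\sigma_i=\sqrt{w(N_i)}$. Let $\theta_{\ell,b}$, for $1\le\ell\le n$ and $b\in\{0,1\}$, be independent standard normal variables, independent of $Z$. Define
\[
X_i(z)=\frac1{\sigma_i}\sum_{\ell\in N_i}\sqrt{w_\ell}\,\theta_{\ell,z_\ell},\qquad y_i(z)=(2z_i-1)\,\phi(X_i(z)).
\]
Units with $\sigma_i=0$ are given $y_i=0$ and are omitted from the sums below.

For every $\theta$, these outcomes belong to $\Y(G)$. For every fixed $z$, the variable $X_i(z)$ is standard normal. The data depend on $\theta$ only through $(\theta_{\ell,Z_\ell})_\ell$. Both estimands have the form
\[
\tau(\theta)=\frac1n\sum_i\int\phi(X_i(z))\,\nu_i(dz),
\]
where each $\nu_i$ is a measure of total mass two with $\nu_i\ge P$. For EATE, $\nu_i$ is the sum of the laws of $(1;Z_{-i})$ and $(0;Z_{-i})$. For ADSE, it is the sum of the laws of $Z$ given $Z_i=1$ and given $Z_i=0$.

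\medskip\noindent\emph{The first bound.} Let $w$ attain \eqref{e:dual}, and let $\phi=\sgn$. Since $\E|X_i(z)|=\sqrt{2/\pi}$, Gaussian regression gives
\[
\E[\theta_{\ell,b}\sgn X_i(z)]=\sqrt{2/\pi}\ \frac{\sqrt{w_\ell}}{\sigma_i}\ \one\{\ell\in N_i,\ z_\ell=b\}.
\]
Put $M_{\ell,b}=\E[\theta_{\ell,b}\,\tau(\theta)]$. Because $\nu_i$ has mass two,
\[
M_{\ell,0}+M_{\ell,1}=2\sqrt{2/\pi}\ \Gamma_\ell,\qquad\text{where}\quad \Gamma_\ell=\frac{\sqrt{w_\ell}}n\sum_{i:\,\ell\in N_i}\frac1{\sigma_i}.
\]
We have $\sum_\ell\sqrt{w_\ell}\,\Gamma_\ell=n^{-1}\sum_i\sigma_i=\sqrt{\kappa/n}$. The Cauchy--Schwarz inequality then gives $\sum_\ell\Gamma_\ell^2\ge\kappa/n$.

Let $\hat\tau$ be an estimator with finite worst-case risk. Given $Z$, the $n$ variables $\theta_{\ell,1-Z_\ell}$ are orthonormal and independent of $\hat\tau$. By Bessel's inequality,
\[
\E\big[(\hat\tau-\tau(\theta))^2\mid Z\big]\ge\sum_\ell M_{\ell,1-Z_\ell}^2.
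\]
Average over $Z$ and use $pa^2+(1-p)b^2\ge p(1-p)(a+b)^2$ to get
\[
\E(\hat\tau-\tau(\theta))^2\ge\sum_\ell p_\ell(1-p_\ell)(M_{\ell,0}+M_{\ell,1})^2\ge\frac{8v}\pi\cdot\frac\kappa n.
\]
The worst-case risk is at least this average over $\theta$.

\medskip\noindent\emph{The second bound.} Consider the two sets of potential outcomes
\begin{equation}\label{e:hidden}
y_i^{\pm}(z)=\pm(2z_i-1)\,\one\{P(Z_{N_i}=z_{N_i})=0\}.
\end{equation}
Under both, all observed outcomes are zero. Almost surely,
\[
y_i^\pm(1;Z_{-i})-y_i^\pm(0;Z_{-i})=\pm\one\{\tp_i\in\{0,1\}\},
\]
so $\tE=\pm\eta$. The average of the two risks is $\E\hat\tau^2+\eta^2\ge\eta^2$. \qed

\section{Proof of Proposition~\ref{p:coupling}}

We have $\E\tHT=\tA$ and $\Var(f_i)\le k^4$, so the first bound follows from Lemma~\ref{l:var}. The second is in Lemma~\ref{l:bias}. Applying Lemma~\ref{l:var} to the graph with $N_i=\{i\}$, whose load is one, gives
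\begin{equation}\label{e:m}
\|\hat m_b-1\|_2\le k\sqrt{K_1/n}.
\end{equation}
Lemma~\ref{l:hajek} completes the proof. \qed

\section{Proofs of Proposition~\ref{p:common} and Corollary~\ref{c:main}}

We apply Proposition~\ref{p:coupling}. Under a Bernoulli design, $K_1=1$ and $\tp_i=p_i$. Under paired randomization, $K_1\le2$. Here $\tp_i\in\{0,1\}$ if the partner of $i$ is in $N_i$, and $\tp_i=1/2$ otherwise, so $\beta_r=R/(2n)$ for every $r$.

Under complete randomization, $K_1\le2$ and all $p_i$ equal some $p$. Let $a=|N_i|-1$, and let $A$ be the number of treated units in $N_i\setminus\{i\}$. Then $\tp_i=(np-A)/(n-a)$, so
\[
|\tp_i-p|=\frac{|ap-A|}{n-a}\le\min\Big\{1,\frac a{n-a}\Big\}\le\frac{2a}n.
\]
By Lemma~\ref{l:load}, $\beta_r\le2C_1/n\le2\sqrt{\kappa/n}$ for every $r$. The stated bound follows because $\sqrt2+4\le6$.

In every stratified design, $\hat m_b=1$ and hence $\tHA=\tHT$. The claims about $\tHA$ under Bernoulli designs follow from \eqref{e:m} and Lemma~\ref{l:hajek}. This proves the proposition.

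The rates in the corollary follow from Propositions~\ref{p:lower} and~\ref{p:common}, since $\kappa\ge1$ and $v\ge1/(2k)$. With fair coins, $v=1/4$ and $|f_i|\le2$, so Lemma~\ref{l:var} gives the upper constant $4$. Finally, $|\tE|\le2$ on $\Y(G)$. A uniformly consistent estimator can therefore be truncated to $[-2,2]$ to obtain one whose worst-case risk tends to zero. The equivalences now follow from $C_\infty^2/n\le\kappa\le C_\infty$. \qed

\section{Proof of Proposition~\ref{p:strat}}

Let $u_i$ be the $i$th summand of $\hat\tau_G$. The family $(u_i)$ is local. Conditioning on $Z_{N_i\setminus\{i\}}$ gives
\[
\E u_i=\E\big[y_i(1;Z_{-i})\one\{\tp_i>0\}-y_i(0;Z_{-i})\one\{\tp_i<1\}\big],
\]
so the bias is at most $\eta$ in absolute value. In the same way,
\[
\E u_i^2\le\E[1/\tp_i;\ \tp_i>0]+\E[1/(1-\tp_i);\ \tp_i<1].
\]

Suppose that the stratum of $i$ has $b$ units, of which $m$ are treated. Let $r\ge1$ be the number of its units outside $N_i\setminus\{i\}$, and let $A$ be the number of those that are treated. Then $\tp_i=A/r$, and $A$ is hypergeometric. By Vandermonde's identity,
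\[
\E\frac1{A+1}=\frac1{(m+1)\binom br}\sum_{a\ge0}\binom{m+1}{a+1}\binom{b-m}{r-a}\le\frac{b+1}{(m+1)(r+1)}\le\frac1{p_ir}.
\]
Since $1/A\le2/(A+1)$ for $A\ge1$, we get $\E[1/\tp_i;\ \tp_i>0]\le2/p_i$. By symmetry, the other term is at most $2/(1-p_i)$. Hence $\E u_i^2\le2/v$. Lemma~\ref{l:var} with $K_1\le2$ bounds the variance by $4\kappa/(vn)$. The matching lower bound is Proposition~\ref{p:lower}. \qed

\section{Proof of Proposition~\ref{p:arb}}

For a local family $(u_i)$ and any function $g$,
\begin{equation}\label{e:cov}
\Cov(\bar u,g)=\frac1n\sum_i\E\big[u_i(T_ig-\E g)\big].
\end{equation}
Taking $g=\sgn(\bar u-\E\bar u)$ and using H\"older's inequality gives
\[
\E|\bar u-\E\bar u|\le\gamma_{r'}\max_i\|u_i\|_r.
\]
Apply this to $(f_i)$, with $r=q$ or $r=\infty$, and add the bias from Lemma~\ref{l:bias}. This proves both upper bounds. The same inequality gives $\E|\hat m_b-1|\le k\gamma_1$, so the claim about $\tHA$ follows from Lemma~\ref{l:hajek}.

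For the lower bound, let $g$ attain $\gamma_1$. Set
\[
y_i(z)=(z_i+p_i-1)\sgn(T_ig(z)-\E g)
\]
when $z_{N_i}$ has positive probability, and $y_i(z)=0$ otherwise. These outcomes are in $\Y(G)$, and $f_i=\sgn(T_ig-\E g)$. By \eqref{e:cov},
\[
\gamma_1=\Cov(\tHT,g)\le\E|\tHT-\E\tHT|\le2\E|\tHT-\tE|.
\]
The bound $4\beta_1$ follows from Lemma~\ref{l:bias}, because the mean absolute error is at least the absolute bias.

It remains to verify \eqref{e:compare}. Let $\alpha(X,X')$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X)$ and $B\in\sigma(X')$. With $0^0=0$, the coefficients of SAH are
\[
\alpha_{\mathrm{ext}}=\frac1n\sum_{i,j:\,N_i\cap N_j=\emptyset}\alpha(Z_{N_i},Z_{N_j})^{1-2/q},\qquad
\alpha_{\mathrm{int}}=\sum_i\alpha(Z_i,Z_{N_i\setminus\{i\}})^{1-1/s}.
\]
By \eqref{e:cov} and $L^q$ duality, there are a function $|g|\le1$ and a local family with $\|u_i\|_q\le1$ such that $\gamma_{q'}=\Cov(\bar u,g)\le\Var(\bar u)^{1/2}$. Bound $\Cov(u_i,u_j)$ by one when $N_i$ meets $N_j$. For the other pairs, use the inequality of \citet{Davydov},
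\[
|\Cov(X,X')|\le10\,\alpha(X,X')^{1-2/q}\|X\|_q\|X'\|_q.
\]
This gives the first part of \eqref{e:compare}. The second follows from $|\tp_i-p_i|\le1$ and $\E|\tp_i-p_i|=2\alpha(Z_i,Z_{N_i\setminus\{i\}})$. \qed

\section{Proof of Proposition~\ref{p:tail}}

\noindent\emph{The upper bound.} Let $\rho=2k\Psi(K_\infty\log(2/\delta)/2)$. Suppose that the event $\{\tHT-\tA>\rho\}$ has probability at least $\delta/2$, and let $Q$ be $P$ conditioned on it. Then $D(Q\|P)\le\log(2/\delta)$ and $\E_Q\tHT-\E_P\tHT>\rho$. This contradicts \eqref{e:transport}, since $|f_i|\le k$. The lower tail is handled in the same way, and Lemma~\ref{l:bias} bounds the bias.

\medskip\noindent\emph{The lower bound.} Under one of the two sets of outcomes in \eqref{e:hidden}, the error is at least $\eta$ with probability at least $1/2>\delta$. It remains to treat the term involving $\Psi$.

Let $t=\frac14\log(1/\delta)$, and let $w$ attain $\Psi(t)$. Use the construction in Section~\ref{s:prior} with $\phi(x)=\max\{-1,\min\{1,x/4\}\}$. Shift the unobserved variables by setting
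\[
\theta'_{\ell,b}=\theta_{\ell,b}+\sqrt{w_\ell}\,\one\{b\ne Z_\ell\}.
\]
The pairs $(Z,\theta)$ and $(Z,\theta')$ produce the same data. The shift increases $X_i(z)$ by $\sigma_i\xi_i(z)$, where
\[
\xi_i(z)=\frac1{\sigma_i^2}\sum_{\ell\in N_i}w_\ell\,\one\{z_\ell\ne Z_\ell\}\in[0,1].
\]
It therefore does not decrease $\phi(X_i(z))$. When $|X_i(z)|\le3$, it increases $\phi(X_i(z))$ by at least $\frac14\xi_i(z)\min\{1,\sigma_i\}$. Hence $4\{\tau(\theta')-\tau(\theta)\}\ge W-W'$, where
\begin{align*}
W&=\frac1n\sum_i\min\{1,\sigma_i\}\int\xi_i(z)\,\nu_i(dz),\\
W'&=\frac1n\sum_i\min\{1,\sigma_i\}\int\xi_i(z)\,\one\{|X_i(z)|>3\}\,\nu_i(dz).
\end{align*}

Since $\nu_i\ge P$, we have $\nu_i\{z:z_\ell=b\}\ge1/k$ for both $b$. Thus $W\ge\Psi(t)/k$ for every value of $Z$. Also, $W$ is a function of $Z$, and $\E[W'\mid Z]\le0.003\,W$. By Markov's inequality, with probability at least $0.99$ we have $W'\le W/2$, and then
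\begin{equation}\label{e:gap}
\tau(\theta')-\tau(\theta)\ge\Psi(t)/(8k).
\end{equation}

Let $A$ be the set of pairs $(z,\theta)$ at which the error of $\hat\tau$ is at least $\Psi(t)/(16k)$. When \eqref{e:gap} holds, one of $(Z,\theta)$ and $(Z,\theta')$ is in $A$, because the estimate is the same at both.

Suppose that $\Pr\{(Z,\theta)\in A\}\le\delta$. Given $Z$, the shift has squared length at most $t$. The likelihood ratio of $(Z,\theta')$ to $(Z,\theta)$ therefore has second moment at most $e^t$, and the Cauchy--Schwarz inequality gives
\[
\Pr\{(Z,\theta')\in A\}\le(\delta e^t)^{1/2}=\delta^{3/8}.
\]
But $\delta+\delta^{3/8}<0.85$ for $\delta\le1/4$, which is a contradiction. So for some fixed $\theta$, the error is at least $\Psi(t)/(16k)$ with probability greater than $\delta$. Finally, $\Psi(\log(1/\delta))=\Psi(4t)\le2\Psi(t)$. \qed

\section{Proof of Proposition~\ref{p:var}}

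The first claim is Lemma~\ref{l:var} with the packing $x_i=1/C_\infty$.

For the second, choose $\ell$ with $c_\ell=C_\infty$. Set $y_i(z)=(z_i+p_i-1)(z_\ell-p_\ell)$ if $\ell\in N_i$, and $y_i=0$ otherwise. Then $C_\infty$ of the summands $f_i$ equal $Z_\ell-p_\ell$ and the others vanish. Hence
\[
\Var(\tHT)=C_\infty^2\,p_\ell(1-p_\ell)/n^2=C_\infty\E\hat V.
\]

For the third, apply Lemma~\ref{l:var} to the local family $(f_i^2)$, whose variances are at most $k^8$ when $q\ge4$. \qed

\section{Proof of Proposition~\ref{p:other}}

The family $y_i(1;Z_{-i})-y_i(0;Z_{-i})$ is local and bounded by two, so the first claim follows from \eqref{e:transport}.

Let $F=\tHT-\E_P\tHT$. Let $Q^+$ and $Q^-$ be $Q$ conditioned on $\{F\ge0\}$ and on $\{F<0\}$, and let $a_+$ and $a_-$ be the probabilities of these events under $Q$. An event of probability zero is omitted. Then
\[
\sum_\pm a_\pm D(Q^\pm\|P)=D+\sum_\pm a_\pm\log(1/a_\pm)\le D+1.
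\]
By \eqref{e:transport} and the concavity of $\Psi$,
\[
\E_Q|F|=\sum_\pm a_\pm|\E_{Q^\pm}F|\le2k\,\Psi\big(K_\infty(D+1)/2\big).
\]
Lemma~\ref{l:bias} gives $|\E_P\tHT-\tE^P|\le2k\beta_1$. Adding these two bounds and the first claim completes the proof. \qed

\end{document}
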